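# Absence of Debye screening in quantum Coulomb matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider point electrons and nuclei in thermal equilibrium and show that Debye screening fails at every positive temperature and for all chemical potentials. If the distribution functions are bounded uniformly in the volume, which is part of the screening property, then the mean electric field of an electron–nucleus pair and its cloud obeys a power-law lower bound. If in addition the particle correlations decay rapidly, then the dipole sum rule is violated and a correlation involving the current or the stress is not integrable. The proof compares the cusp of the pair with that of its cloud. It uses no expansion and no charge symmetry.

---

## 1. Introduction

Let $\mathbb T=\mathbb R^3/L\mathbb Z^3$. We consider finitely many species $\nu$ of quantum particles on $\mathbb T$, with masses $m_\nu>0$, chemical potentials $\mu_\nu\in\mathbb R$ and charges $e_\nu\neq0$. Both signs of charge occur. The negative species are fermions, and the positive ones may have either statistics. On Fock space let
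$$
K=\sum_i\Big(-\frac{\Delta_i}{2m_i}-\mu_i\Big)+\sum_{i<j}e_ie_j\,v_L(x_i-x_j),\qquad
v_L(x)=\frac{4\pi}{L^3}\sum_{k\in\frac{2\pi}{L}\mathbb Z^3\setminus\{0\}}\frac{e^{ik\cdot x}}{|k|^2}+\frac{8\pi}{L}.
$$
The constant in $v_L$ gives a total charge $Q$ an energy of order $Q^2/L$, as in a container. By the stability of matter [DL67, CLY88], $e^{-\beta K}$ is trace class for all $\beta>0$. We fix $\beta$, denote the Gibbs state by $\langle\cdot\rangle$, and write $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$. Throughout, $L$ runs along an arbitrary sequence tending to infinity.

The distribution function $\rho^L(x_1\nu_1,\dots,x_n\nu_n)$ is the density of $n$-tuples of distinct particles with the given positions and species. For $n=1$ it is a constant $\rho^L_\nu$. Given a pair $X=(x_1a,x_2b)$ with $e_a<0<e_b$, the charge of the pair and its cloud is the measure
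$$
\sigma^L_X=\rho^L(X)\,(e_a\delta_{x_1}+e_b\delta_{x_2})+\sum_\nu e_\nu\big(\rho^L(X,y\nu)-\rho^L(X)\rho^L_\nu\big)\,dy. \tag{1.1}
$$
Fix a real radial $\zeta\in C_c^\infty(B_1)$ with $\int\zeta^2=1$, and let $\eta=\zeta^2$. The smeared electric field of $\sigma_X^L$ is
$$
\mathcal E^L_X(x)=-\nabla(v_L*\eta*\sigma^L_X)(x).
$$
Equivalently, this is the truncated correlation between the field at $x$ and the pair.

We say that *Debye screening* holds if the following two conditions are satisfied:
$$
\sup_L\ \|\rho^L(\cdot\,\nu_1,\dots,\cdot\,\nu_n)\|_{L^\infty}<\infty\quad\text{for all }n\text{ and }\nu_1,\dots,\nu_n, \tag{B}
$$
$$
\limsup_{L\to\infty}\ \operatorname*{ess\,sup}_{x_1,x_2\in B_1}|\mathcal E^L_X(x)|\le Ce^{-c|x|}\quad\text{for some }C,c>0\text{ and all }a,b,x. \tag{S}
$$
Condition (B) requires no decay. It is contained in any pointwise clustering estimate that is uniform in the volume. Our main result is that (B) and (S) are incompatible.

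**Theorem 1.1.** *Debye screening fails for all $\beta>0$ and all chemical potentials. More precisely, assume (B). There are $c>0$ and a compact neighbourhood $\mathcal U\subset B_1\times B_1$ of the origin with the following property. For every large $L$ there are species $a,b$ with $e_a<0<e_b$ such that*
$$
\max_{(x_1,x_2)\in\mathcal U}|\mathcal E^L_X(x)|\ge c|x|^{-27}\qquad\text{for }2\le|x|\le cL .
$$
*The functions $X\mapsto\mathcal E^L_X(x)$ are uniformly bounded and equicontinuous on $\mathcal U$, so the bound passes to their limits as $L\to\infty$.*

We do not expect the exponent $27$ to be optimal. The natural exponent $3$ appears if the clouds are well localized. Under (B) we may pass to a subsequence along which all $\rho^L$ converge weak-$*$ on compact sets. We call the limit $\rho$ a *thermodynamic limit*, and define $\sigma_X$ from it by (1.1). The truncated functions $\rho^T$ are defined by writing $\rho$ as the sum over all partitions of products of $\rho^T$. Consider the condition
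$$
|\rho^T(x_1\nu_1,\dots,x_k\nu_k)|\le C\big(1+\operatorname{diam}\{x_1,\dots,x_k\}\big)^{-37}\quad\text{for }k\le n. \tag{C$_n$}
$$

**Theorem 1.2 (Failure of the dipole sum rule).** *Assume (B), and let $\rho$ be a thermodynamic limit satisfying $(\mathrm C_3)$. There are species $a,b$ with $e_a<0<e_b$ such that $\int y\,d\sigma_X(y)\neq0$ for a set of $(x_1,x_2)\in B_1\times B_1$ of positive measure.*

For the last result let $p_i=-i\nabla_i$. For a test function $\varphi$ and a test vector field $\xi$, the density, current and kinetic stress of species $\nu$ are
$$
n_\nu(\varphi)=\sum_{i\in\nu}\varphi(x_i),\qquad
j_\nu(\xi)=\frac1{2m_\nu}\sum_{i\in\nu}\big(p_i\cdot\xi(x_i)+\xi(x_i)\cdot p_i\big),
$$
$$
t_\nu(\xi)=\frac1{2m_\nu}\sum_{i\in\nu}\sum_{k,l=1}^3p_{i,k}\,(\partial_k\xi_l+\partial_l\xi_k)(x_i)\,p_{i,l}.
$$
Put $\xi_{k,x}=\eta(\cdot-x)\mathbf e_k$, where $\mathbf e_k$ is the $k$-th coordinate vector.

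**Theorem 1.3 (Failure of exponential clustering).** *Assume (B), and suppose that $\rho^L$ converges to a thermodynamic limit satisfying $(\mathrm C_4)$. There are species $a\ne b$ and real $\varphi_1,\varphi_2\in C_c^\infty(B_1)$ such that the observables*
$$
\mathcal O=n_a(\varphi_1)n_b(\varphi_2),\qquad \dot{\mathcal O}=j_a(\nabla\varphi_1)n_b(\varphi_2)+n_a(\varphi_1)j_b(\nabla\varphi_2)
$$
*satisfy, for some $c>0$ and all large $|x|$,*
$$
\max_{k=1,2,3}\ \lim_{L\to\infty}\big|\langle t_a(\xi_{k,x});\mathcal O\rangle+m_a\langle j_a(\xi_{k,x});\dot{\mathcal O}\rangle\big|\ge c|x|^{-3}.
$$
*Hence, under (B), the truncated correlations of density, current and stress cannot all decay exponentially.*

The proofs rest on an observation about short distances. Let $r=x_1-x_2$, and let $\kappa$ be the inverse Bohr radius of the pair. Near $r=0$ the wave function has an even part $(1-\kappa|r|)u_0$ and an odd part $(1-\frac\kappa2|r|)\,r\cdot u_1$. The dipole of the pair itself therefore enters (1.1) with the profile $(1-2\kappa|r|)\,r$. The part of the cloud which is odd in $r$ comes from the interference of the two waves, and has the profile $(1-\frac32\kappa|r|)\,r$. The cloud can cancel the field of the pair to first order in $r$, but not to second order.

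Most of the work consists in making these expansions uniform in the volume, and in showing that $u_0$ stays away from zero.

We do not prove (B). If it fails, then so does Debye screening, and if it holds, the lower bound of Theorem 1.1 applies. We also do not obtain the $|x|^{-6}$ tail predicted for the two-particle distribution, and our results do not exclude $(\mathrm C_n)$ by itself. The argument needs point charges of both signs, so it does not cover jellium.

### 1.1. Relation to the earlier literature

For the dilute classical Coulomb gas with a short-range regularization, exponential clustering was proved by Brydges [Br78] and by Brydges and Federbush [BF80]. Blum, Gruber, Lebowitz and Martin [BGLM82] showed that such clustering forces all multipole moments of a group of fixed charges and its cloud to vanish. The field of the group then decays exponentially, which is the property expressed by (S). These sum rules are reviewed in [Ma88].

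Federbush suggested that quantum fluctuations destroy exponential screening [BF81]. Brydges and Seiler [BS86] proved that certain imaginary-time correlations do not cluster exponentially. For equal-time correlations, Alastuey and Martin [AM88, AM89] found algebraic tails and a violation of the multipole sum rules, using the expansion in $\hbar$ and an analysis of the hierarchy equations. Cornu [Co96] obtained the tails with quantum statistics from resummed Mayer series, whose convergence is not known. Brydges and Keller [BK94] studied an approximate model with the same behaviour.

The review of Brydges and Martin [BM99, Section I.A] lists a proof of the absence of exponential screening as an open problem, already at low density; see also [Al10]. Theorem 1.1 solves this problem when screening is understood as the decay of the field of dressed charges. Theorem 1.3 solves it when screening is understood as the clustering of local observables. We know of no earlier proof of either statement for the full Hamiltonian of electrons and nuclei.

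Several of our tools are known. The s-wave and p-wave cusp conditions are due to Kato [Ka57] and to Pack and Byers Brown [PB66]. Second-order anisotropic cusp conditions for the density of a finite molecule were proved in [FHHS07]. Inequality (2.4) below is a form of the energy–entropy inequalities for equilibrium states, see [AS77]. The step from Theorem 1.2 to Theorem 1.3 follows the derivation of quantum sum rules by Martin and Gruber [MG84]. What is new is the use of the mismatch between the two cusps as an obstruction to screening, and the control of the cusps in a Gibbs state of arbitrary volume.

### 1.2. Organization of the article

Section 2 fixes notation and recalls two consequences of the Gibbs property. In Section 3 we bound the electric potential from above and the contact density from below. The cusp expansions are established in Section 4, and Section 5 turns them into a lower bound for $\sigma^L_X$. The three theorems are proved in Section 6. The Appendix contains the proof of an elliptic lemma.

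## 2. Preliminaries

From now on (B) is assumed and $L$ is large. Constants $C,c>0$ may depend on the parameters of the system and on the bounds in (B), but not on $L$. Each species may have finitely many spin states. These are summed over in $\rho^L$ and in all norms, and we omit them from the notation.

### 2.1. Position observables and the periodic potential

On $\mathbb T$, $|x|$ denotes the distance to the origin. Functions of the particle positions are random variables in the Gibbs state, whose law $\mathbb P$ is translation invariant. We write $\|Y\|_p=\langle|Y|^p\rangle^{1/p}$, and say that $Y$ has *bounded moments* if $\|Y\|_p\le C_p$ for all $p<\infty$.

Let $N(V)$ be the number of particles in $V$, and let $q(f)=\sum_ie_if(x_i)$. By (B) and Minkowski's inequality, $R^{-3}N(B_R)$ has bounded moments uniformly in $R\ge1$, and so does
$$
\mathcal N=1+L^{-3}N(\mathbb T)+\sum_i(1+|x_i|)^{-4}.
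$$

On the cube $[-L/2,L/2]^3$ we have
$$
v_L(x)=|x|^{-1}+L^{-1}v_{\rm reg}(x/L), \tag{2.1}
$$
with $v_{\rm reg}$ smooth and independent of $L$. Let $\eta_s=s^{-3}\eta(\cdot/s)$ and $w_s=|x|^{-1}-|x|^{-1}*\eta_s$. By Newton's theorem, $w_s$ is supported in $B_s$, $0\le w_s\le|x|^{-1}$ and $|\nabla w_s|\le|x|^{-2}$. For $s<L/2$,
$$
v_L=v_L*\eta_s+w_s-c_s,\qquad c_s=L^{-3}\int w_s, \tag{2.2}
$$
because both sides have the same Laplacian and the same mean. The smeared potentials are
$$
\phi_s(x)=q\big((v_L*\eta_s)(\cdot-x)\big),\qquad\phi=\phi_1 .
$$

Eigenfunctions of $K$ are continuous and belong to $H^2$ [Ka57]. Each $\rho^L$ is thus a series of non-negative continuous functions. It is lower semicontinuous, so the bounds in (B) hold at every point.

### 2.2. The Liouvillian

Let $\Psi_k$ be an orthonormal basis of joint eigenvectors of $K$, the total momentum and the particle numbers. Denote their energies, momenta and Gibbs weights by $E_k$, $P_k$ and $\omega_k$. Let $\mathcal H$ be the Hilbert space of Hilbert–Schmidt operators on Fock space, with norm $\|\cdot\|$, and let $\Omega\in\mathcal H$ be the square root of the Gibbs density matrix.

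Observables act on $\mathcal H$ by left multiplication. For a position observable $Y$, a vector $h\in\mathcal H$ and $p\ge1$, Hölder's inequality gives
$$
\|Yh\|\le\|h\|^{1-1/p}\,\big\||Y|^ph\big\|^{1/p}. \tag{2.3}
$$
We define commuting self-adjoint operators on $\mathcal H$ through matrix elements:
$$
(\mathcal Lh)_{lk}=(E_l-E_k)h_{lk},\qquad(\mathcal Ph)_{lk}=(P_l-P_k)h_{lk}.
$$

**Lemma 2.1.** *Let $Z$ be an operator with $Z\Omega,Z^*\Omega\in\mathcal H$. Then $\|e^{-\beta\mathcal L/2}Z\Omega\|=\|Z^*\Omega\|$. Moreover, for all $t\in\mathbb R$,*
$$
\beta\sum_k\omega_k\big(Z\Psi_k,(K-E_k+t)Z\Psi_k\big)\ge\langle Z^*Z\rangle-e^{-\beta t}\langle ZZ^*\rangle, \tag{2.4}
$$
*where the left side is understood in the sense of quadratic forms.*

*Proof.* The first claim follows from $\omega_ke^{-\beta(E_l-E_k)}=\omega_l$. For the second, apply $y\ge1-e^{-y}$ to $y=\beta(E_l-E_k+t)$, multiply by $\omega_k|Z_{lk}|^2$, and sum. ∎

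## 3. The electric potential and the contact density

We first apply (2.4) to the insertion of a particle into an empty ball.

**Lemma 3.1.** *Let $0<\delta\le1$. Let $G$ be a smooth position observable with $0\le G\le1$, which vanishes when $N(B_\delta)\ne0$. For every species $\nu$ and every $t\in\mathbb R$,*
$$
\big\langle G^2\big(e_\nu\phi_\delta(0)+C\delta^{-2}+t\big)\big\rangle+C\Big\langle\sum_i|\nabla_iG|^2\Big\rangle\ge-\beta^{-1}e^{-\beta t}\min\{1,\rho^L_\nu|B_\delta|\}.
$$

*Proof.* Let $f=\delta^{-3/2}\zeta(\cdot/\delta)$, so that $f^2=\eta_\delta$. Put $Z=\psi_\nu^*(f)G$, where $\psi_\nu^*$ is the creation operator. The vector $Z\Psi_k$ is the symmetrized or antisymmetrized product of $f$ and $G\Psi_k$, and the terms of this product have disjoint supports. Therefore $\|Z\Psi_k\|=\|G\Psi_k\|$ and
$$
\big(Z\Psi_k,(K-E_k)Z\Psi_k\big)=\Big(G\Psi_k,\Big(K-E_k+\frac{\|\nabla f\|_{L^2}^2}{2m_\nu}-\mu_\nu+e_\nu\phi_\delta(0)\Big)G\Psi_k\Big).
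$$
The eigenvalue equation gives
$$
\big(G\Psi_k,(K-E_k)G\Psi_k\big)=\sum_i\frac1{2m_i}\big(\Psi_k,|\nabla_iG|^2\Psi_k\big).
$$
Finally $ZZ^*\le1$, and $\langle ZZ^*\rangle\le\langle\psi_\nu^*(f)\psi_\nu(f)\rangle\le\rho^L_\nu|B_\delta|$. Now apply (2.4). ∎

Fix a smooth $\vartheta:\mathbb R^3\to[0,1]$ which vanishes on $B_1$ and equals $1$ outside $B_2$. Put $\Theta_\delta=\prod_i\vartheta(x_i/\delta)$.

**Proposition 3.2.** *For every multi-index $\gamma$, the variable $\sup_{B_2}|\partial^\gamma\phi|$ has bounded moments.*

*Proof.* **Step 1.** By (2.2), $\phi(x)=(\phi*\eta)(x)+q\big((w_1*\eta)(\cdot-x)-c_1\big)$. Hence
$$
\sup_{B_2}|\partial^\gamma\phi|\le C_\gamma\Big(\int_{B_3}|\phi|+\mathcal N\Big). \tag{3.1}
$$
By translation invariance it suffices to bound $\|\phi(0)\|_p$. This number is finite for each $L$, since $|\phi|\le CN(\mathbb T)$. Put $\phi^*=\sup_{B_1}|\phi|+\mathcal N^2$. By (3.1),
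$$
\|\phi^*\|_p\le C_p(1+\|\phi(0)\|_p).
$$

**Step 2.** Let $\lambda$ be large, let $\delta=\lambda^{-1/4}$, and fix a species $\nu$. By (2.2),
$$
\sup_{B_1}|\phi_\delta-\phi|\le C\lambda^{1/4}\mathcal N. \tag{3.2}
$$
So for $x\in B_1$ the event $A_x=\{e_\nu\phi_\delta(x)\le-2\lambda\}$ is contained in $\{\phi^*\ge c\lambda\}$. Set
$$
I(\lambda)=\langle\mathcal N\,1_{\{\phi^*\ge c\lambda\}}\rangle .
$$

Let $g:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-2,\infty)$. Take $G=\Theta_\delta\,g(e_\nu\phi_\delta(0)/\lambda)$. Since $|\nabla(v_L*\eta_\delta)(x)|\le C\delta^{-2}(1+|x|)^{-2}$, we have
$$
\sum_i|\nabla_iG|^2\le C(\delta^{-2}+\lambda^{-2}\delta^{-4})\,\mathcal N1_{A_0}\le C\lambda^{1/2}\mathcal N1_{A_0}.
$$
Where $G\neq0$ we have $e_\nu\phi_\delta(0)+C\delta^{-2}+\lambda\le-\lambda/2$. Lemma 3.1 with $t=\lambda$ thus yields
$$
\langle G^2\rangle\le C\lambda^{-1/2}I(\lambda)+Ce^{-\beta\lambda}.
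$$
By translation invariance,
$$
\langle N(B_{2\delta})1_{A_0}\rangle=\frac1{|B_1|}\int_{B_1}\langle N(B_{2\delta}(x))1_{A_x}\rangle\,dx\le C\delta^3I(\lambda).
$$
The probability that $e_\nu\phi_\delta(0)\le-3\lambda$ is at most $\langle G^2\rangle+\langle N(B_{2\delta})1_{A_0}\rangle$.

**Step 3.** We use Step 2 for one species of each sign. Together with (3.2) and the bound $\mathbb P(\mathcal N>\lambda^{3/4})\le\lambda^{-3/4}I(\lambda)$, it gives
$$
\mathbb P(|\phi(0)|\ge C\lambda)\le C\lambda^{-1/2}I(\lambda)+Ce^{-\beta\lambda}
$$
for all $\lambda$ above a constant independent of $L$. Multiply by $\lambda^{p-1}$, integrate, and use Hölder's inequality:
$$
\|\phi(0)\|_p^p\le C_p+C_p\langle\mathcal N(\phi^*)^{p-1/2}\rangle\le C_p+C_p\|\mathcal N\|_{2p}\big(1+\|\phi(0)\|_p\big)^{p-1/2}.
$$
It follows that $\|\phi(0)\|_p\le C_p$. ∎

Next we show that opposite charges meet with positive density. Let
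$$
\varrho(r)=\sum_{e_a<0<e_b}|e_ae_b|\,\rho^L(ra,0b).
$$

**Lemma 3.3.** *We have $\rho^L_\nu\ge c$ for every $\nu$. Moreover, $\int\varrho\,w_s\ge c\int w_s$ for $0<s\le1$.*

*Proof.* By (B) we can fix $\delta$ so small that $\langle\Theta_\delta^2\rangle\ge1/2$. Apply Lemma 3.1 with $G=\Theta_\delta$ and $t<0$. By Proposition 3.2 its left side is at most $C+t/2$. Choosing $t$ so that this equals $-1$ gives $\rho_\nu^L\ge c$.

Now let $Z$ be the unitary which translates all negative particles by $y$. It changes only the attraction between opposite charges. So (2.4) with $t=0$ gives
$$
\int_{\mathbb T}\varrho(r)\big(v_L(r)-v_L(r+y)\big)\,dr\ge0 .
$$
Average with the weight $\eta_s(y)$ and use (2.2). The result is
$$
\int\varrho\,w_s\ge c_s\int_{\mathbb T}\varrho=L^{-6}\langle Q_+Q_-\rangle\int w_s,
$$
where $Q_\pm\ge0$ are the absolute values of the total positive and negative charge.

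The mean of $\phi$ over $\mathbb T$ is $8\pi(Q_+-Q_-)/L$. Proposition 3.2 therefore gives $\|Q_+-Q_-\|_2\le CL$. Since $cL^3\le\|Q_-\|_2\le CL^3$, we obtain $\langle Q_+Q_-\rangle\ge cL^6-CL^4$. ∎

## 4. Cusp conditions in a Gibbs state

Fix species with $e_a<0<e_b$, and put
$$
M=m_a+m_b,\quad m=\frac{m_am_b}{M},\quad\theta_1=\frac{m_b}M,\quad\theta_2=\frac{m_a}M,\quad\kappa=m|e_ae_b|.
$$
We use the coordinates $x_1=z+\theta_1r$ and $x_2=z-\theta_2r$. The *pair amplitude* is
$$
U(z,r)=\psi_a(x_1)\psi_b(x_2)\Omega\in\mathcal H,\qquad u(r)=U(0,r),
$$
where $\psi_\nu(x)$ annihilates a particle at $x$. Then $\|U\|^2=\rho^L(X)\le C$ and $U(z,r)=e^{-iz\cdot\mathcal P}u(r)$. For any function $F$ of $r$ we write $F^\pm(r)=\frac12(F(r)\pm F(-r))$.

For a real $f\in C^3(\mathbb T)$ define the position observable
$$
[f]_\ell=\sup_{|y|\le\ell}\big(|q(f(\cdot-y))|+|q(\nabla f(\cdot-y))|\big).
$$

**Definition 4.1.** A family of such functions, possibly depending on $L$, is *admissible* if $\|f\|_{C^3}\le C$ and $[f]_2$ has bounded moments, uniformly in the family.

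The aim of this section is the following result.

**Proposition 4.2.** *The function $u$ is bounded in $C^{1/2}(B_{1/40};\mathcal H)$ uniformly in $L$. With $u_0=u(0)$, there is $u_1\in\mathcal H^3$ with $\|u_1\|\le C$ such that, for $|r|<1/40$ and uniformly in $L$,*
$$
u^+(r)=(1-\kappa|r|)\,u_0+O(|r|^{13/10}),\qquad u^-(r)=\big(1-\tfrac\kappa2|r|\big)\,r\cdot u_1+O(|r|^{23/10}). \tag{4.1}
$$
*For $f$ in an admissible family, $|r|<1/10$ and $p<\infty$, we also have*
$$
\big\|[f]_1^{\,p}\,u(r)\big\|\le C_p. \tag{4.2}
$$

We need a lemma on vector-valued elliptic equations, which is proved in the Appendix.

**Lemma 4.3.** *Let $A\ge1$ be a self-adjoint operator on $\mathcal H$ with an orthonormal eigenbasis, and let $0<\ell\le1$. Let $u:B_\ell\to\mathcal H$ be bounded with continuous components in this basis. Suppose that each component satisfies, in the sense of distributions,*
$$
(-\Delta+A^2)u=\frac{2\kappa}{|r|}\,u+G .
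$$
*Then the following statements hold on $B_{\ell/4}$. The constants depend on $\kappa$, $\ell$ and the assumed bounds, but not on $A$.*

1. *If $G\in L^2(B_\ell;\mathcal H)$, then $u\in C^{1/2}$.*
2. *If $G$ is bounded, then $u(r)=(1-\kappa|r|)u(0)+r\cdot u_1+O(|r|^{13/10})$ for some $u_1$ with $\|u_1\|\le C$.*
3. *If in addition $G^-(r)=O(|r|^{3/10})$, then $u^-(r)=(1-\frac\kappa2|r|)\,r\cdot u_1+O(|r|^{23/10})$.*

*Proof of Proposition 4.2.* **Step 1: the equation.** Let $\Phi(x)=q(v_L(\cdot-x))$. Pair the eigenvalue equation for $\Psi_k$ with $\Psi_l$ in the variables of the remaining particles. For each matrix element this gives
$$
\Big(-\frac{\Delta_r}{2m}-\frac{\Delta_z}{2M}-\mu_a-\mu_b+e_ae_bv_L(r)+e_a\Phi(x_1)+e_b\Phi(x_2)+\mathcal L\Big)U=0 .
$$
Hence on $B_1$
$$
(-\Delta+\mathcal M)u=\frac{2\kappa}{|r|}u+W(r)u,\qquad\mathcal M=2m\Big(\mathcal L+\frac{\mathcal P^2}{2M}\Big), \tag{4.3}
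$$
where
$$
W(r)=2m\Big(\mu_a+\mu_b-e_ae_b\big(v_L(r)-|r|^{-1}\big)-e_a\Phi(\theta_1r)-e_b\Phi(-\theta_2r)\Big).
$$

The functions $f_0=v_L*\eta-c_1$ are admissible by Proposition 3.2. By (2.1) and (2.2), $W(r)=W_1(r)+q(h_r)$, where
$$
|W_1|+|\nabla_rW_1|\le C(1+[f_0]_1),\qquad h_r=-2m\big(e_aw_1(\cdot-\theta_1r)+e_bw_1(\cdot+\theta_2r)\big).
$$
The functions $h_r$ are supported in $B_2$ and bounded in $L^s$ for each $s<3$. They also satisfy $\|h_r-h_{-r}\|_{L^2}\le C|r|^{1/2}$.

**Step 2: first bounds on $Wu$.** Let $h$ be supported in $B_2$, and let $1\le p\le3/2$. Then $|q(h)|^{2p}\le CN(B_2)^2\sum_i|h(x_i)|^{2p}$. So (B) for $n\le5$ gives
$$
\big\||q(h)|^pu(r)\big\|^2\le C\int|h|^{2p}. \tag{4.4}
$$

Let $f$ be admissible. For $|z|\le1$, translation invariance gives $\|[f]_1^pu(r)\|\le\|[f]_2^pU(z,r)\|$. Removing two particles changes $[f]_2$ by at most $C$. Integrating over $z,r\in B_1$, we get
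$$
\int_{B_1}\big\|[f]_1^{\,p}u(r)\big\|^2dr\le C\big\langle N(B_2)^2([f]_2+C)^{2p}\big\rangle\le C_p. \tag{4.5}
$$
By (4.4) and (4.5), $Wu$ is bounded in $L^2(B_1;\mathcal H)$.

**Step 3: the negative spectrum of $\mathcal M$.** Let $\tau=\beta/(4m)$. We claim that
$$
\Big\|e^{-\tau\mathcal M}\int\varphi\,u\Big\|\le C\|\varphi\|_{L^2}\qquad\text{for }\varphi\in C_c^\infty(B_1). \tag{4.6}
$$
Indeed, for a fixed Gaussian $g$ on $\mathbb R^3$,
$$
e^{-\tau\mathcal M}\int\varphi\,u=e^{-\beta\mathcal L/2}\iint g(z)\varphi(r)U(z,r)\,dz\,dr=\sum_\Lambda e^{-\beta\mathcal L/2}Z_\Lambda\Omega .
$$
Here $\Lambda$ runs over a tiling of $\mathbb R^3$ by unit cubes, and $Z_\Lambda$ annihilates a pair with kernel $1_\Lambda(z)g(z)\varphi(r)$. Both particles lie in the $1$-neighbourhood $\Lambda'$ of $\Lambda$. Therefore
$$
\|Z_\Lambda^*\Omega\|\le\|g\|_{L^2(\Lambda)}\|\varphi\|_{L^2}\,\|N(\Lambda')+1\|_2 .
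$$
Lemma 2.1 and summation over $\Lambda$ prove (4.6).

For integers $k\ge0$, let $\Pi_k$ be the spectral projection of $\mathcal M$ onto $(-k,1-k]$. By (4.3), $\|\Delta\Pi_ku\|_{L^2(B_1)}\le C(k+1)$. Interior $H^2$ regularity and the Sobolev embedding give
$$
\|\Pi_ku\|_{C^{1/2}(B_{3/4})}\le C(k+1).
$$
Compare $\Pi_ku$ with $\Pi_ku*\eta_s$ and use (4.6). For $|r|<1/2$ and $s\le1/4$ we find
$$
\|\Pi_ku(r)\|\le C(k+1)s^{1/2}+Ce^{-\tau k}s^{-3/2}.
$$
The choice $s=e^{-\tau k/2}/4$ bounds this by $C(k+1)e^{-\tau k/4}$. By interpolation,
$$
\|\Pi_ku\|_{C^{3/10}(B_{1/2})}\le C(k+1)e^{-\tau k/10}.
$$
Thus $J=(1-\mathcal M)_+u=\sum_k(1-\mathcal M)\Pi_ku$ is bounded in $C^{3/10}(B_{1/2};\mathcal H)$. Equation (4.3) now has the form required in Lemma 4.3, with
$$
A=\max\{\mathcal M,1\}^{1/2},\qquad G=Wu+J .
$$

**Step 4: pointwise moments.** By part 1 of Lemma 4.3 with $\ell=1/2$, the function $u$ is bounded in $C^{1/2}(B_{1/8};\mathcal H)$. Let $|r|<1/10$ and $s\le1/40$. Averaging over $B_s(r)$ and using (4.5), we obtain
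$$
\|1_{\{[f]_1>\lambda\}}u(r)\|\le Cs^{1/2}+C_ps^{-3/2}\lambda^{-p}\qquad\text{for }\lambda\ge1 .
$$
With $s=\lambda^{-p/2}/40$ the right side is at most $C_p\lambda^{-p/4}$. Since $p$ is arbitrary, (4.2) follows.

**Step 5: conclusion.** For $|r|,|r'|<1/10$, estimates (4.2) and (4.4) give
$$
\big\||W(r')|^{10/7}u(r)\big\|\le C,\qquad\big\|(W(r)-W(-r))u(r)\big\|\le C|r|^{1/2}.
$$
In particular $G$ is bounded on $B_{1/10}$. Part 2 of Lemma 4.3 gives the first formula in (4.1), and also $u^-(r)=O(|r|)$. By (2.3) with $p=10/7$,
$$
\big\|W(-r)(u(r)-u(-r))\big\|\le C|r|^{3/10}.
$$
Hence $G^-(r)=O(|r|^{3/10})$, and part 3 gives the second formula in (4.1). ∎

## 5. A lower bound for the dressed pair

By Proposition 4.2, $\varrho$ is continuous at the origin. Letting $s\to0$ in Lemma 3.3, we find for each large $L$ two species with $e_a<0<e_b$ and
$$
\|u_0\|^2=\rho^L(0a,0b)\ge c. \tag{5.1}
$$
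We use these species from now on. Let $\mathcal U=\{|z|\le1/50,\ |r|\le1/50\}$.

**Proposition 5.1.** *For $f$ in an admissible family, the functions $\mathcal G_f(X)=\int f\,d\sigma^L_X$ are uniformly bounded in $C^{1/2}(\mathcal U)$, and*
$$
\max_{\mathcal U}|\mathcal G_f|\ge c\,|\nabla f(0)|^9 .
$$

*Proof.* **Step 1.** By (1.1) and translation invariance,
$$
\mathcal G_f(X)=\Big(u(r),\big[q(f(\cdot+z))-\langle q(f)\rangle+e_af(x_1)+e_bf(x_2)\big]u(r)\Big).
$$
The bracket and its derivatives in $z$ and $r$ are bounded by $C(1+[f]_1)$. So Proposition 4.2 gives the Hölder bound.

Now put $z=0$, and write $\mathcal G(r)$ for the resulting function. Then
$$
\mathcal G(r)=(u(r),Yu(r))+\chi(r)\|u(r)\|^2,
$$
where
$$
Y=q(f)-\langle q(f)\rangle+(e_a+e_b)f(0),\qquad
\chi(r)=e_a\big(f(\theta_1r)-f(0)\big)+e_b\big(f(-\theta_2r)-f(0)\big).
$$
We compute the odd parts of the two terms.

**Step 2: the cloud.** The odd part of $(u,Yu)$ is $2\operatorname{Re}(u^+,Yu^-)$. By (4.2) we have $\|Yu_0\|\le C$. By (4.2) and (2.3) with $p=20$, we also have $\|Yu^-(r)\|\le C|r|^{19/20}$. The first formula in (4.1) thus gives
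$$
(u^+,Yu^-)=(1-\kappa|r|)(Yu_0,u^-)+O(|r|^{9/4}).
$$
Inserting the second formula, we get
$$
(u,Yu)^-=\big(1-\tfrac32\kappa|r|\big)\,r\cdot2\operatorname{Re}(Yu_0,u_1)+O(|r|^{9/4}).
$$

**Step 3: the pair.** Let $d=(e_a\theta_1-e_b\theta_2)\nabla f(0)$. The scalar factor is non-zero because $e_a<0<e_b$. We have $\chi^-=d\cdot r+O(|r|^3)$ and $\chi^+=O(|r|^2)$.

By (4.1), the even part of $\|u\|^2$ is $(1-2\kappa|r|)\|u_0\|^2+O(|r|^{13/10})$, and its odd part is $O(|r|)$. Hence
$$
(\chi\|u\|^2)^-=(1-2\kappa|r|)\,\|u_0\|^2\,d\cdot r+O(|r|^{23/10}).
$$

**Step 4: comparison.** Adding the two formulas gives, for a vector $d'$ with $|d'|\le C$,
$$
\mathcal G^-(r)=\big(1-\tfrac32\kappa|r|\big)\,d'\cdot r-\tfrac\kappa2\|u_0\|^2|r|\,d\cdot r+O(|r|^{9/4}).
$$
We eliminate the unknown $d'$ by comparing $r$ with $2r$. For $|r|\le1/100$,
$$
\mathcal G^-(2r)-2\big(1-\tfrac32\kappa|r|\big)\mathcal G^-(r)=-\kappa\|u_0\|^2|r|\,d\cdot r+O(|r|^{9/4}).
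$$
We may assume $d\ne0$. Take $r=\varepsilon d/|d|$ and use (5.1). This gives
$$
C\max_{\mathcal U}|\mathcal G_f|\ge c|d|\varepsilon^2-C\varepsilon^{9/4}.
$$
Since $|d|\le C$, we may choose $\varepsilon=c'|d|^4$ with a small constant $c'$. The claim follows. ∎

## 6. Proofs of the main theorems

*Proof of Theorem 1.1.* If (B) fails, Debye screening fails by definition. So assume (B). For $x\in\mathbb T$ let $f=\partial_1(v_L*\eta)(\cdot-x)$. Then $\mathcal G_f(X)$ is the first component of $\mathcal E^L_X(x)$. By Proposition 3.2 and translation invariance, these functions form an admissible family.

For $|x|\ge2$, formulas (2.1) and (2.2) give
$$
\nabla f(0)=\nabla\partial_1|x|^{-1}+O(L^{-3}).
$$
The Hessian of $|x|^{-1}$ has eigenvalues $2|x|^{-3}$, $-|x|^{-3}$ and $-|x|^{-3}$. Therefore $|\nabla f(0)|\ge\frac12|x|^{-3}$ for $2\le|x|\le cL$. Proposition 5.1 now gives the equicontinuity and the lower bound $c|x|^{-27}$, which contradicts (S). ∎

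*Proof of Theorem 1.2.* Pass to a subsequence along which the species in (5.1) are fixed. Let $\chi\in C_c^\infty(B_2)$ be real and equal to $1$ on $B_1$, and put $f_R(y)=y_1\chi(y/R)$.

The functions $R^{-4}f_R$ with $1\le R\le L/8$ are admissible, since $[R^{-4}f_R]_2\le CR^{-3}N(B_{2R+2})$. Their gradient at the origin has length $R^{-4}$. By Proposition 5.1,
$$
\max_{\mathcal U}\Big|\int f_R\,d\sigma^L_X\Big|\ge cR^{-32}.
$$
For fixed $R$ these functions of $X$ converge weakly to $\int f_R\,d\sigma_X$. By the Arzelà–Ascoli theorem they converge uniformly on $\mathcal U$. So the essential supremum of $|\int f_R\,d\sigma_X|$ over $\mathcal U$ is at least $cR^{-32}$.

On the other hand, by $(\mathrm C_3)$ the absolutely continuous part of $\sigma_X$ has density $O((1+|y|)^{-37})$. If $\int y\,d\sigma_X$ vanished for almost every $X\in\mathcal U$, we would have
$$
\Big|\int f_R\,d\sigma_X\Big|=\Big|\int(y_1-f_R)\,d\sigma_X\Big|\le CR^{-33}.
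$$
For large $R$ this is a contradiction. ∎

*Proof of Theorem 1.3.* **Step 1.** By Theorem 1.2 we can choose $a,b,\varphi_1,\varphi_2$ so that
$$
\sigma=\iint\varphi_1(x_1)\varphi_2(x_2)\,\sigma_X\,dx_1dx_2
$$
has dipole moment $D\ne0$. The measure $\sigma$ has density $O((1+|y|)^{-37})$.

Let $\xi=\xi_{k,x}$ with $|x|\ge3$. A direct computation gives $i[K,\mathcal O]=\dot{\mathcal O}$ and
$$
i[K,m_aj_a(\xi)]=t_a(\xi)-\frac1{4m_a}n_a(\Delta\operatorname{div}\xi)+F,\qquad
F=-e_a\sum_{i\in a}\sum_{l\ne i}e_l\,\xi(x_i)\cdot\nabla v_L(x_i-x_l).
$$
The operators $\mathcal O$, $j_a(\xi)$ and $j_a(\xi)\mathcal O$ are symmetric differential operators of order at most one with smooth coefficients. Their commutators with $K$ have expectation zero in each $\Psi_k$. This is the virial theorem, which applies because $\Psi_k\in H^2$ and $\nabla v_L$ is controlled by Hardy's inequality.

We may sum over the eigenstates, since $K$ and $N(\mathbb T)$ have finite moments for each $L$. We obtain
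$$
\langle t_a(\xi);\mathcal O\rangle+m_a\langle j_a(\xi);\dot{\mathcal O}\rangle=\frac1{4m_a}\langle n_a(\Delta\operatorname{div}\xi);\mathcal O\rangle-\langle F;\mathcal O\rangle. \tag{6.1}
$$
As $L\to\infty$, the first term on the right converges to a limit of size $O(|x|^{-37})$.

**Step 2.** For $s\ge1$ let $\tilde w_s=|\cdot|^{-1}-|\cdot|^{-1}*\eta*\eta_s$. As in (2.2), for large $L$,
$$
\nabla v_L=\nabla\tilde w_s+\nabla(v_L*\eta*\eta_s).
$$
The second term vanishes at the origin, so its contribution to $F$ is
$$
-e_a\sum_{i\in a}\xi(x_i)\cdot(\phi*\nabla\eta_s)(x_i).
$$
By Proposition 3.2 this contributes $O(1/s)$ to $\langle F;\mathcal O\rangle$, uniformly in $L$.

The function $\nabla\tilde w_s$ is integrable with compact support. Its contribution therefore converges, as $L\to\infty$, to
$$
-e_a\iiint\varphi_1(x_1)\varphi_2(x_2)\,\xi(y')\cdot I_s(y',X)\,dy'dx_1dx_2,
$$
where
$$
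\begin{aligned}
I_s(y',X)={}&\big(e_a\nabla\tilde w_s(y'-x_1)+e_b\nabla\tilde w_s(y'-x_2)\big)\rho(y'a,X)\\
&+\sum_\nu e_\nu\int\nabla\tilde w_s(y'-y)\big[\rho(y'a,y\nu,X)-\rho(y'a,y\nu)\rho(X)\big]dy .
\end{aligned}
$$

By $(\mathrm C_4)$, $\rho(y'a,X)=\rho_a\rho(X)+O(|y'|^{-37})$. To treat the square bracket, sort the partitions according to which of $y,y'$ share a block with a point of $X$. The bracket then equals
$$
\rho_a\big[\rho(y\nu,X)-\rho_\nu\rho(X)\big]+\rho_\nu\big[\rho(y'a,X)-\rho_a\rho(X)\big]+O\big((1+|y|+|y'|)^{-37}\big).
$$
The middle term does not depend on $y$, so it integrates to zero against the odd function $\nabla\tilde w_s$. Since $|\nabla\tilde w_s(y)|\le|y|^{-2}$, we get, uniformly in $s$,
$$
I_s(y',X)=\rho_a(\nabla\tilde w_s*\sigma_X)(y')+O(|y'|^{-36}).
$$
Both terms converge as $s\to\infty$, by dominated convergence. Thus the following limit exists, and
$$
\lim_{L\to\infty}\langle F;\mathcal O\rangle=-e_a\rho_a\,\partial_k\big(|\cdot|^{-1}*\eta*\sigma\big)(x)+O(|x|^{-36}).
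$$

**Step 3.** Let $Q$ be the total charge of $\sigma$, and let $\hat x=x/|x|$. The multipole expansion gives
$$
-\nabla\big(|\cdot|^{-1}*\eta*\sigma\big)(x)=Q\frac{\hat x}{|x|^2}+\frac{3(\hat x\cdot D)\hat x-D}{|x|^3}+O(|x|^{-4}).
$$
Whether or not $Q$ vanishes, this vector has length at least $\frac12|D||x|^{-3}$ for large $|x|$. Since $\rho_a>0$ by Lemma 3.3, the theorem follows from (6.1). ∎

## Appendix

*Proof of Lemma 4.3.* Put $\alpha=3/10$ and $\Gamma(y)=e^{-A|y|}/(4\pi|y|)$. Since $A\ge1$, for $s\ge0$ we have in operator norm
$$
\|A^s\partial^\gamma\Gamma(y)\|\le C_{s,\gamma}|y|^{-1-s-|\gamma|}e^{-|y|/2}. \tag{A.1}
$$
Let $\chi\in C_c^\infty(B_\ell)$ be radial and equal to $1$ on $B_{\ell/2}$. Inverting $-\Delta+A^2$ on each component of $\chi u$, we find on $B_{\ell/4}$
$$
u=\Gamma*S+u_{\rm reg},\qquad S=\chi\Big(\frac{2\kappa}{|y|}u+G\Big),\qquad
u_{\rm reg}=\Gamma*\big(u\Delta\chi-2\operatorname{div}(u\nabla\chi)\big).
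$$
The source of $u_{\rm reg}$ is supported outside $B_{\ell/2}$. So by (A.1) all derivatives of $Au_{\rm reg}$ are bounded on $B_{\ell/4}$.

By (A.1), the $L^2$ norm of $\|\Gamma(\cdot+h)-\Gamma\|$ is at most $C|h|^{1/2}$. Since $S\in L^2$, part 1 follows.

For the other parts we use two facts. The first is a standard expansion of potentials, compare [Be55]. If $s\in\{-\frac12,\alpha\}$ and $\|F(y)\|\le C|y|^s$ on $\mathbb R^3$, then
$$
(\Gamma*F)(r)=\sum_{|\gamma|<s+2}\frac{r^\gamma}{\gamma!}\int\partial^\gamma\Gamma(-y)F(y)\,dy+O(|r|^{s+2}). \tag{A.2}
$$
To see this, split the integrals at $|y|=2|r|$. On $|y|\le2|r|$, each term is $O(|r|^{s+2})$ by (A.1). On $|y|>2|r|$, the Taylor remainder of the kernel is $O(|r|^n|y|^{-1-n})$, where $n$ is the least integer above $s+2$. Its integral against $|y|^s$ is again $O(|r|^{s+2})$.

The second fact is a pair of explicit formulas. With $g(t)=(1-e^{-t})/t$,
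$$
\Gamma*\frac1{|y|}=A^{-1}g(A|r|),\qquad\Gamma*|y|=A^{-2}|r|+2A^{-3}g(A|r|).
$$
These are checked by applying $-\Delta+A^2$. For all $t>0$,
$$
g(t)=1-\frac t2+O(t^{1+\alpha}),\qquad1+2g'(t)=\frac{2t}3-\frac{t^2}4+O(t^{2+\alpha}).
$$
Take the gradient of the formula for $\Gamma*|y|$. We obtain, for $h\in\mathcal H$ in (A.3) and $h\in\mathcal H^3$ in (A.4),
$$
\Gamma*\frac h{|y|}=A^{-1}h-\frac{|r|}2h+O\big(|r|^{1+\alpha}\|A^\alpha h\|\big), \tag{A.3}
$$
$$
\Gamma*\frac{y\cdot h}{|y|}=\frac23\,r\cdot A^{-1}h-\frac{|r|}4\,r\cdot h+O\big(|r|^{2+\alpha}\|A^\alpha h\|\big). \tag{A.4}
$$

Assume now that $G$ is bounded, and let $u_0=u(0)$. Then $\|S(y)\|\le C/|y|$, and (A.1) gives $\|A^\alpha u_0\|\le C$. By part 1,
$$
S(y)=\frac{2\kappa u_0}{|y|}+F(y),\qquad\|F(y)\|\le C|y|^{-1/2}\ \text{ on }\mathbb R^3 .
$$
Formulas (A.2) and (A.3) prove part 2, with
$$
u_1=\int\nabla\Gamma(-y)F(y)\,dy+\nabla u_{\rm reg}(0).
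$$
Since $\alpha<1/2$, estimate (A.1) also gives $\|A^\alpha u_1\|\le C$.

Finally assume that $G^-(y)=O(|y|^\alpha)$. By part 2,
$$
S^-(y)=2\kappa\frac{y\cdot u_1}{|y|}+O(|y|^\alpha)\ \text{ on }\mathbb R^3 .
$$
As $\Gamma$ is even, $u^-=\Gamma*S^-+u_{\rm reg}^-$. By (A.2) and (A.4), $u^-$ is the sum of a linear function, the term $-\frac\kappa2|r|\,r\cdot u_1$, and a remainder $O(|r|^{2+\alpha})$. By part 2 the linear function is $r\cdot u_1$. This proves part 3. ∎
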